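\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\bt}{{\bf t}}
\newcommand{\op}{{\rm op}}
\newcommand{\HS}{{\rm HS}}
\newcommand{\Cov}{{\rm Cov}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cE}{{\cal E}}
\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}

\begin{document}
\small

\title{\bf Sharp bounds for norms of weighted sums of log-concave random vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize\noindent Let $C$ and $K$ be centrally symmetric convex bodies in $\R^n$, with $C$ isotropic. We show that for every unit vector $\bt$ with $\|\bt\|_\infty\ls c/\sqrt{\log(en)}$ the multi-integral norm
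\[\|\bt\|_{C^s,K}=\int_C\cdots\int_C\Big\|\sum_{j=1}^st_jx_j\Big\|_K\,dx_1\cdots dx_s\]
equals its Gaussian limit up to a factor $1+O(\|\bt\|_4^4\log(en))$. The error term and the range of weights are both of optimal order. For equal weights the error is $\log(en)/s$, the square of the best previous bound. For $C=K$ we show that the cube is the worst case for every $\bt$, up to an absolute constant, and we determine the worst case among bodies with a given mean norm.
\end{abstract}

\section{Introduction}

Let $C$ and $K$ be convex bodies in $\R^n$, with $K$ centrally symmetric. For $\bt=(t_1,\ldots,t_s)\in\R^s$ set
\[\|\bt\|_{C^s,K}=\frac1{{\rm vol}_n(C)^s}\int_C\cdots\int_C\Big\|\sum_{j=1}^st_jx_j\Big\|_K\,dx_1\cdots dx_s.\]
V.~Milman asked whether $\|\cdot\|_{K^s,K}$ is always within a logarithmic factor of the Euclidean norm. Following work of Bourgain, Meyer, V.~Milman and Pajor \cite{BMMP}, Gluskin and V.~Milman \cite{GM} proved the lower bound $\|\bt\|_{K^s,K}\gr c\|\bt\|_2$. They also computed the norm for the cube, where a factor $\sqrt{\log n}$ appears.

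In studying upper bounds one takes $C$ isotropic, with isotropic constant $L_C$. Throughout, $G$ is a standard Gaussian vector in $\R^n$, $M(K)$ is the average of $\|\cdot\|_K$ on the sphere, and
\[u=\log(en),\qquad \ell(K)=\E\|G\|_K\approx\sqrt nM(K),\qquad
{\cal R}_{C,K}(\bt)=\frac{\|\bt\|_{C^s,K}}{L_C\,\ell(K)\,\|\bt\|_2}.\]
In a fixed dimension, ${\cal R}_{C,K}(\bt)\to1$ as $\|\bt\|_\infty/\|\bt\|_2\to0$, by the central limit theorem. The problem is to control this ratio uniformly in $C$ and $K$.

Chasapis, Giannopoulos and Skarmogiannis \cite[Theorem~1.4]{CGS} proved that
\[{\cal R}_{C,K}(\bt)\ls c\max\big\{\sqrt[4]n,\sqrt{\log(1+s)}\big\},\]
and Skarmogiannis \cite{Sk} replaced the right hand side by $cu^5$. The comparison theorems of Eldan and Lehec \cite{EL} and of Bizeul and Klartag \cite{BK}, together with the third moment bound that comes from \cite{CK,Le}, give $c_1/\sqrt u\ls{\cal R}_{C,K}(\bt)\ls c_2\sqrt u$; see \cite[Theorem~1.2]{Bi}. The closest result to ours is due to Brazitikos \cite[Theorem~1.1 and Corollary~1.3]{Br}. For equal weights he replaced $\sqrt u$ by $\sqrt{1+u/s}$ in both bounds, and showed that
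\begin{equation}\label{eq:known}|{\cal R}_{C,K}(1,\ldots,1)-1|\ls c\sqrt{u/s}\qquad(s\gr u).\end{equation}

Our main result gives the exact order of the error for centrally symmetric bodies, which are the subject of Milman's question.

\begin{theorem}\label{th:main}
Let $C$ and $K$ be centrally symmetric convex bodies in $\R^n$, with $C$ isotropic. If $\|\bt\|_2=1$ and $\|\bt\|_\infty\ls c_1/\sqrt u$, then
\[|{\cal R}_{C,K}(\bt)-1|\ls c_2\,u\,\|\bt\|_4^4.\]
Conversely, for every $n\gr n_0$ there is a pair $C,K$ such that $|{\cal R}_{C,K}(\bt)-1|\gr c_3u\|\bt\|_4^4$ for all $s$ and all such $\bt$. Here $c_1,c_2,c_3,n_0$ are positive absolute constants.
\end{theorem}

For equal weights the error is $u/s$, instead of $\sqrt{u/s}$ as in \eqref{eq:known}. The proof allows the summands to have different distributions, and uses symmetry only through the vanishing of third moments. It applies to all convex Lipschitz functions (Theorem~\ref{th:convex}).

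For arbitrary weights, and without symmetry of $C$, the same method gives the following.

\begin{theorem}\label{th:all}
Let $C$ be an isotropic convex body and $K$ a centrally symmetric convex body in $\R^n$. If $\|\bt\|_2=1$, then
\[\frac{c_1}{1+\sqrt u\,\|\bt\|_\infty}\ls{\cal R}_{C,K}(\bt)\ls1+c_2\sqrt u\,\|\bt\|_\infty,\]
where $c_1,c_2>0$ are absolute constants.
\end{theorem}

The upper bound has the right order for every $\bt$ when $C$ is the cross-polytope and $K$ is the cube. In particular, the restriction on $\|\bt\|_\infty$ in Theorem~\ref{th:main} can be relaxed at most by a constant factor (Remark~\ref{rem:range}).

We turn to the case $C=K$. Write $(t_j^*)$ for the decreasing rearrangement of $(|t_j|)$, extended by zeros.

\begin{theorem}\label{th:cube}
For every centrally symmetric convex body $K$ in $\R^n$, every $s\gr1$ and every $\bt\in\R^s$,
\[\|\bt\|_{K^s,K}\ls c_1\|\bt\|_{(B_\infty^n)^s,B_\infty^n}\ls c_2\sqrt u\,\|\bt\|_2,\]
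where $c_1,c_2>0$ are absolute constants.
\end{theorem}

Thus the optimal factor in Milman's question is of order $\sqrt{\log n}$. It is natural to ask for a bound in terms of
\[\lambda(K)=L_K\,\ell(K_{\rm iso})\approx L_K\sqrt nM(K_{\rm iso}),\]
where $K_{\rm iso}$ is an isotropic image of $K$. This is the constant aimed at in \cite{CGS}. It lies between $c_1$ and $c_2\sqrt u$ (see \cite{BK,Bi}).

\begin{theorem}\label{th:lambda}
Let $K$ be a centrally symmetric convex body in $\R^n$, and set $\lambda=\lambda(K)$ and $k=\lceil\lambda\sqrt u\rceil$. Then, for all $s$ and $\bt\in\R^s$,
\begin{equation}\label{eq:lambda}
\|\bt\|_{K^s,K}\ls c\sum_{j\ls k}t_j^*+\lambda\Big(\sum_{j>k}(t_j^*)^2\Big)^{1/2}.
\end{equation}
Conversely, for every $n\gr n_0$ and $1\ls\lambda\ls\sqrt u$ there is a body $K$ with $\lambda(K)\approx\lambda$ for which the two sides of \eqref{eq:lambda} are equivalent, up to absolute constants, for all $s$ and $\bt$.
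\end{theorem}

In particular, $\|\bt\|_{K^s,K}/\|\bt\|_2$ can be of order $\sqrt[4]{\log n}$ while $\lambda(K)\approx1$, and it cannot be larger.

Up to constants, Theorem~\ref{th:all} can also be deduced from \cite[Corollary~1.3]{Br} by grouping the summands. The same then applies to the upper bounds in Theorems~\ref{th:cube} and~\ref{th:lambda}, although we have not found them stated. Theorem~\ref{th:main} needs a different argument. We do not know whether $c_1$ in Theorem~\ref{th:cube} can be replaced by $1+o(1)$, and we do not treat the variant of Milman's question that assumes a cotype condition.

\smallskip

The proof starts by adding a small Gaussian vector to the sum. Each summand is then seen through strong noise, so it suffices to run Eldan's stochastic localization \cite{El} for a short time. The covariance is controlled during this time as in \cite{EL,BK}. In Section~3 this gives an integration by parts formula. Formulas of this kind are standard in the Malliavin--Stein method \cite{NP}; for other uses of localization in the central limit theorem see \cite{EMZ,FK}. In Section~4 we use the formula to replace all the summands by Gaussian vectors. The main point is Lemma~\ref{lem:third}, which shows that the non-Gaussian summands smooth a convex function almost as well as Gaussian ones. Without it one loses a factor $\log(s/u)$. Section~5 deals with the case $C=K$, and Section~6 with the optimality of Theorem~\ref{th:main}.

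\section{Notation and preliminary lemmas}

The letters $c,c_1,\ldots$ stand for positive absolute constants that may vary. We write $a\lesssim b$ for $a\ls cb$, and $a\approx b$ if $a\lesssim b\lesssim a$. The absolute constants $\alpha_0,\alpha_1,\alpha_2,r_0$ remain fixed once chosen. The standard Gaussian vectors $G,G'$ are independent of each other and of all other random vectors.

A random vector is isotropic if it is centered and has identity covariance. A convex body $C$ of volume $1$ is isotropic if the uniform distribution on $L_C^{-1}C$ is isotropic for some $L_C>0$; see \cite{BGVV}. If $X_1,\ldots,X_s$ are independent with this distribution, then
\begin{equation}\label{eq:ratio}
{\cal R}_{C,K}(\bt)=\E\Big\|\sum_jt_jX_j\Big\|_K\Big/\,\E\|G\|_K\qquad\text{when }\|\bt\|_2=1.
\end{equation}

\subsection{Cumulants and matrix martingales}

Matrices and tensors carry the Hilbert--Schmidt inner product. For a tensor $T=(T_{ijk})$ and $x\in\R^n$, let $T(x)$ be the matrix $(\sum_kT_{ijk}x_k)_{i,j}$. There are three ways to view $T$ as an $n\times n^2$ matrix, and we write $\|T\|_*$ for the largest of the three operator norms. Applying a matrix $A$ to one index of $T$ multiplies $\|T\|_*$ by at most $\|A\|_\op$.

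We use the Kannan--Lov\'asz--Simonovits inequality, in the form proved by Bizeul, Klartag and Lehec \cite[Theorem~1.1]{BKL} by means of a criterion of Song and Zhang. It states that for every log-concave vector $Y$ and every locally Lipschitz, square integrable $f$,
\begin{equation}\label{eq:KLS}\Var f(Y)\lesssim\|\Cov(Y)\|_\op\,\E\|\nabla f(Y)\|_2^2.\end{equation}

\begin{lemma}\label{lem:cumulants}
Let $Y$ be log-concave with $\|\Cov(Y)\|_\op\ls a$, and let $\kappa,\kappa'$ be its cumulant tensors of orders $3$ and $4$. Then $\|\kappa\|_*\lesssim a^{3/2}$. Moreover, $\kappa'$ has operator norm at most $ca^2$, both as an $n\times n^3$ and as an $n^2\times n^2$ matrix.
\end{lemma}

\begin{proof}
We may assume that $\E Y=0$ and $a=1$. Let $A=\Cov(Y)$. For a symmetric matrix $B$, set $Q_B=\langle BY,Y\rangle$. By \eqref{eq:KLS}, $\Var Q_B\lesssim\|B\|_\HS^2$. For a symmetric tensor $T$, set $P_T(y)=\langle T(y)y,y\rangle-3\langle T(y),A\rangle$. Then $\partial_kP_T(Y)=3(Q_{T(e_k)}-\E Q_{T(e_k)})$, so \eqref{eq:KLS} gives $\Var P_T(Y)\lesssim\|T\|_\HS^2$. It remains to apply the Cauchy--Schwarz inequality in the identities
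\begin{gather*}
\langle\kappa,B\otimes x\rangle=\Cov(Q_B,\langle x,Y\rangle),\qquad
\langle\kappa',T\otimes x\rangle=\Cov(P_T(Y),\langle x,Y\rangle),\\
\langle\kappa',B\otimes B'\rangle=\Cov(Q_B,Q_{B'})-2\,{\rm tr}(BAB'A).\qedhere
\end{gather*}
\end{proof}

We also need a standard matrix concentration inequality. Let $W$ be a Brownian motion and $N_v=\int_0^v\sum_kQ_k\,dW^k$, where the $Q_k$ are adapted $d_1\times d_2$ matrices such that $\|\sum_kQ_kQ_k^{\sf T}\|_\op$ and $\|\sum_kQ_k^{\sf T}Q_k\|_\op$ are at most $a^2$. Then
\begin{equation}\label{eq:martingale}
\Pb\Big(\sup_{v\ls r}\|N_v\|_\op\gr a\sqrt{2ry}\Big)\ls(d_1+d_2)e^{-y}\qquad(y>0).
\end{equation}
Indeed, if $\tilde N$ is the self-adjoint dilation of $N$, then It\^o's formula shows that $e^{-\beta^2a^2v/2}\,{\rm tr}\,e^{\beta\tilde N_v}$ is a supermartingale for every $\beta>0$. Taking constant integrands we get
\begin{equation}\label{eq:gaussian-series}\Pb\big(\|T(G)\|_\op\gr\|T\|_*\sqrt{2y}\big)\ls2ne^{-y}.\end{equation}

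\subsection{A restricted convex order}

From now on $p\gr u$. For a random variable $\xi\gr0$ set
\[[\xi]_p=\sup\{\E(\xi h):0\ls h\ls e^p,\ \E h\ls1\}.\]
This functional is subadditive, and
\begin{equation}\label{eq:bracket}[\xi]_p\ls a+e^p\,\E(\xi-a)_+\qquad(a\gr0).\end{equation}
Integrating the tail in \eqref{eq:bracket}, we see that
\begin{equation}\label{eq:tail}
\text{if }\ \Pb(\xi\gr a\sqrt y)\ls2n^2e^{-y}\ \text{ for all }y>0,\ \text{ then }\ [\xi]_p\lesssim a\sqrt p.
\end{equation}

\begin{definition}
Let $\cF_p$ be the class of convex functions $F\in C^3(\R^n)$ that have bounded second and third derivatives and satisfy $\sup\Delta F\ls e^p\inf\Delta F$. For square integrable random vectors we write $Y\prec_pY'$ if $\E F(Y)\ls\E F(Y')$ for all $F\in\cF_p$.
\end{definition}

The class $\cF_p$ is closed under dilations and under averages of translates. Hence $\prec_p$ is preserved when both sides are multiplied by a scalar, or when an independent vector is added to both. By Jensen's inequality, $Y\prec_pY+Y'$ if $Y'$ is centered and independent of $Y$.

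Let $F\in\cF_p$. Then $|\langle B,\nabla^2F\rangle|\ls\|B\|_\op\Delta F$ for every matrix $B$. Also, whatever the joint distribution of $\xi\gr0$ and $Z$,
\begin{equation}\label{eq:weight}\E\big(\xi\,\Delta F(Z)\big)\ls[\xi]_p\,\E\Delta F(Z).\end{equation}

\begin{lemma}\label{lem:gauss}
Let $F\in\cF_p$ and $Z=Y+\sqrt w\,G$. If $T$ is a bounded random tensor and $(Y,T)$ is independent of $G$, then
\[|\E\langle T,\nabla^3F(Z)\rangle|\lesssim\sqrt{p/w}\;\big[\|T\|_*\big]_p\,\E\Delta F(Z).\]
\end{lemma}

\begin{proof}
By Gaussian integration by parts, the expectation on the left is $w^{-1/2}\E\langle T(G),\nabla^2F(Z)\rangle$. Applying \eqref{eq:gaussian-series}, \eqref{eq:tail} and \eqref{eq:weight} conditionally on $(Y,T)$, we bound it by $c\sqrt{p/w}\,\E(\|T\|_*\Delta F(Z))$. Now apply \eqref{eq:weight} again.
\end{proof}

The next lemma lets us return from $\cF_p$ to convex Lipschitz functions.

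\begin{lemma}\label{lem:transfer}
There is $\alpha_0\gr2$ with the following property. Let $p\gr\alpha_0u$, and let $Y\prec_pY'$ be centered vectors with covariances $vI$ and $v'I$. Let $R$ be an independent centered log-concave vector with covariance $aI$, where $a\gr1/16$. Then, for every convex $1$-Lipschitz function $f$,
\[\E f(Y+R)\ls\E f(Y'+R)+e^{-p/2}|v'-v|.\]
\end{lemma}

\begin{proof}
After adding an arbitrarily small Gaussian vector to $R$, we may assume that $R$ has a smooth density $g=e^{-\psi}$ and that all derivatives of $F_0(x)=\E f(x+R)$ are bounded. Integration by parts gives $0\ls\Delta F_0\ls\int\|\nabla g\|_2$.

We recall why this integral is at most $cn/\sqrt a$. By scaling, let $a=1$. By \cite[Theorem~5.14]{LV}, $\psi(y)\ls\inf\psi+cn$ whenever $\|y\|_2\ls1/9$. Convexity of $\psi$ then gives $\frac19\|\nabla\psi(x)\|_2\ls\langle\nabla\psi(x),x\rangle+cn$, and $\int\langle\nabla\psi(x),x\rangle g(x)\,dx=n$.

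It follows that $F(x)=F_0(x)+e^{-p/2}\|x\|_2^2/n$ satisfies $2e^{-p/2}\ls\Delta F\ls cn$. Hence $F\in\cF_p$ if $\alpha_0$ is large enough, and $\E F(Y)\ls\E F(Y')$ gives the claim.
\end{proof}

\section{A basic identity}

Let $X$ be a compactly supported isotropic log-concave vector. Let $\theta_v=vX+B_v$, where $B$ is an independent Brownian motion, and set
\[\Lambda(v,\theta)=\log\E\exp\big(\langle\theta,X\rangle-v\|X\|_2^2/2\big).\]
We recall some standard facts about stochastic localization (see \cite{El,KL}). The conditional law of $X$, given the path of $\theta$ up to time $v$, is log-concave. Its first four cumulants $a_v,A_v,\kappa_v,\kappa_v'$ are the first four $\theta$-derivatives of $\Lambda$ at $(v,\theta_v)$. By the Brascamp--Lieb inequality, $\|A_v\|_\op\ls1/v$. One has $d\theta_v=a_v\,dv+dW_v$, where $W$ is a Brownian motion that generates the same filtration as $\theta$. Since $\partial_v\Lambda=-\frac12(\Delta\Lambda+\|\nabla\Lambda\|_2^2)$, It\^o's formula gives
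\begin{equation}\label{eq:sde}
da_v=A_v\,dW_v,\qquad dA_v=\kappa_v(dW_v)-A_v^2\,dv,\qquad d\kappa_v=\kappa_v'(dW_v)-(A_v\cdot\kappa_v)\,dv.
\end{equation}
Here $A\cdot\kappa$ is the sum of the three tensors obtained by applying $A$ to one index of $\kappa$.

Set $H_v=(1+v)A_v-I$; this process would vanish if $X$ were Gaussian. By \eqref{eq:sde},
\begin{equation}\label{eq:H}
H_v=N_v-\int_0^vA_zH_z\,dz,\qquad\text{where}\quad N_v=\int_0^v(1+z)\kappa_z(dW_z).
\end{equation}
Fix $0<r\ls1$. Let $J_v$ be the derivative of $\theta_r$ with respect to $\theta_v$. That is, $J_v=J_{v,r}$, where $\partial_zJ_{v,z}=A_zJ_{v,z}$ and $J_{v,v}=I$. Define random matrices $\tau,D$ and a random tensor $T$ by
\begin{gather*}
\tau=\frac1r\int_0^rA_vJ_v^{\sf T}\,dv,\qquad D=\tau-I-\frac1r\int_0^rN_v\,dv,\\
T_{ijl}=\frac1r\int_0^r\Big(1-\frac vr\Big)(1+v)\sum_k(J_v)_{lk}(\kappa_v)_{ijk}\,dv.
\end{gather*}
They are bounded, because $X$ is.

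\begin{lemma}\label{lem:identity}
If $f\in C^1(\R^n)$ has bounded gradient and $F\in\cF_p$, then
\begin{align*}
\E\big(Xf(\theta_r)\big)&=r\,\E\big(\tau\nabla f(\theta_r)\big),\\
\E\langle\tau-I,\nabla^2F(\theta_r)\rangle&=r\,\E\langle T,\nabla^3F(\theta_r)\rangle+\E\langle D,\nabla^2F(\theta_r)\rangle.
\end{align*}
\end{lemma}

\begin{proof}
The Malliavin derivative of $f(\theta_r)$ at time $v$ is $J_v^{\sf T}\nabla f(\theta_r)$. By the Clark--Ocone formula \cite{Nu}, for every bounded adapted process $h$,
\[\E\Big(f(\theta_r)\int_0^r\langle h_v,dW_v\rangle\Big)=\E\Big\langle\nabla f(\theta_r),\int_0^rJ_vh_v\,dv\Big\rangle.\]
For the first identity, replace $X$ by its conditional expectation $a_r=\int_0^rA_v\,dW_v$ and apply this formula to each coordinate. For the second, apply it with $f=\partial_{ij}F$ to each entry of
\[\frac1r\int_0^rN_v\,dv=\int_0^r\Big(1-\frac vr\Big)(1+v)\kappa_v(dW_v).\qedhere\]
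\end{proof}

\begin{lemma}\label{lem:kernel}
There is $0<r_0\ls1$ such that, for $r\ls r_0/p$,
\[\big[\|\tau-I\|_\op\big]_p\lesssim\sqrt{rp},\qquad\big[\|D\|_\op\big]_p\lesssim r\sqrt{rp}.\]
If all third moments of $X$ vanish, then also $\big[\|T\|_*\big]_p\lesssim\sqrt{rp}$.
\end{lemma}

\begin{proof}
Let $\varrho=\inf\{v:\|H_v\|_\op\gr1/2\}$. Up to time $\varrho$ we have $\|A_v\|_\op\ls3/2$, so Lemma~\ref{lem:cumulants} bounds $\kappa_v$ and $\kappa_v'$ by absolute constants. By \eqref{eq:H} and Gronwall's inequality, $\sup_{z\ls v\wedge\varrho}\|H_z\|_\op\ls5\sup_{z\ls v\wedge\varrho}\|N_z\|_\op$ for $v\ls1$. Write $m=\sup_{v\ls r\wedge\varrho}\|H_v\|_\op$. Then \eqref{eq:martingale} and \eqref{eq:tail} give
\begin{equation}\label{eq:exit}
[m]_p\lesssim\sqrt{rp}\qquad\text{and}\qquad\Pb(\varrho\ls v)\ls2ne^{-c/v}\quad(0<v\ls1).
\end{equation}

Suppose that $\kappa_0=0$, and write $m'=\sup_{v\ls r\wedge\varrho}\|\kappa_v\|_*$. By \eqref{eq:sde} and Gronwall's inequality, $m'$ is at most a constant times the supremum over $v\ls r\wedge\varrho$ of the operator norm of $\int_0^v\kappa_z'(dW_z)$, viewed as an $n\times n^2$ matrix. The two norms required in \eqref{eq:martingale} are the squares of the two norms of $\kappa'$ in Lemma~\ref{lem:cumulants}. Hence $[m']_p\lesssim\sqrt{rp}$.

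\emph{The event $\{\varrho>r\}$.} Write $J_{v,z}=\frac{1+z}{1+v}\tilde J_{v,z}$. Then $\partial_z\tilde J_{v,z}=(1+z)^{-1}H_z\tilde J_{v,z}$, so $\|\tilde J_{v,r}-I\|_\op\ls2rm$. The function $\omega(v)=(1+r)/(1+v)^2$ has average $1$ on $[0,r]$, and $|\omega-1|\ls r$ there. Thus
\[\tau-I=\frac1r\int_0^r\omega(v)\big((I+H_v)\tilde J_{v,r}^{\sf T}-I\big)\,dv.\]
Since $\|H_v-N_v\|_\op\ls2rm$, we obtain $\|\tau-I\|_\op\lesssim m$, $\|D\|_\op\lesssim rm$ and $\|T\|_*\lesssim m'$.

\emph{The event $\{\varrho\ls r\}$.} Using $\|A_v\|_\op\ls1/v$ after time $\varrho$, we get $\|A_v\|_\op\ls2/\varrho$ and
\[\|J_v\|_\op\ls\exp\Big(\int_0^r\|A_z\|_\op\,dz\Big)\ls5/\varrho.\]
Lemma~\ref{lem:cumulants} gives $\|\kappa_v\|_*\lesssim\varrho^{-3/2}$, and \eqref{eq:H} gives $\|N_v\|_\op\lesssim\varrho^{-2}$. So each of $\|\tau-I\|_\op$, $\|D\|_\op$ and $\|T\|_*$ is at most $c\varrho^{-3}$. By \eqref{eq:bracket} and \eqref{eq:exit},
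\[\big[\varrho^{-3}{\bf 1}_{\{\varrho\ls r\}}\big]_p\ls e^p\sum_{i\gr1}\Big(\frac{i+1}r\Big)^3\Pb(\varrho\ls r/i)\lesssim e^{2p}r^{-3}e^{-c/r}\lesssim r^2,\]
provided $r_0$ is small enough. Adding the contributions of the two events proves the lemma.
\end{proof}

\section{Upper and lower bounds}

In this section $X_1,\ldots,X_s$ are independent, compactly supported, isotropic log-concave vectors. They need not have the same distribution. We may assume that all the weights are non-zero, and we write
\[S=\sum_jt_jX_j,\qquad V=\|\bt\|_2^2,\qquad b=\|\bt\|_\infty,\qquad Z=S+\sqrt w\,G.\]
Suppose that $w\gr2pb^2/r_0$. Fix $j$, and carry out the construction of Section~3 for $X_j$ with $r=2t_j^2/w\ls r_0/p$. Denote the resulting objects by $\tau_j,D_j,T_j$. Jointly with $X_j$, we can realize $Z$ as
\begin{equation}\label{eq:split}
Z=\frac{t_j}r\theta_r+Z_j,\qquad Z_j=\sum_{i\ne j}t_iX_i+\sqrt{w/2}\,G',
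\end{equation}
with $Z_j$ independent of the process $\theta$. Applying Lemma~\ref{lem:identity} conditionally on $Z_j$, we get
\begin{equation}\label{eq:stein}\E\big(X_jf(Z)\big)=t_j\,\E\big(\tau_j\nabla f(Z)\big).\end{equation}
In particular, for $F\in\cF_p$ we have $\E\langle X_j,\nabla F(Z)\rangle=t_j(\E\Delta F(Z)+\eta_j)$, where
\begin{equation}\label{eq:eta}
\eta_j=\E\langle\tau_j-I,\nabla^2F(Z)\rangle=t_j\,\E\langle T_j,\nabla^3F(Z)\rangle+\E\langle D_j,\nabla^2F(Z)\rangle.
\end{equation}

\subsection{A first order comparison}

\begin{lemma}\label{lem:path}
Fix $\bt$ and $w_0\gr2pb^2/r_0$. Let $\epsilon_j:[w_0,\infty)\to[0,1/2]$ be continuous non-increasing functions. Assume that $|\eta_j|\ls\epsilon_j(w)\E\Delta F(Z)$ for all $F\in\cF_p$, all $w\gr w_0$ and all the weight vectors $\sqrt y\,\bt$ with $0<y\ls1$. Then
\begin{equation}\label{eq:sandwich}
\sqrt{V+w_0-\cE}\;G\ \prec_p\ S+\sqrt{w_0}\,G\ \prec_p\ \sqrt{V+w_0+\cE}\;G,
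\end{equation}
where $\cE=\sum_jt_j^2\int_0^1\epsilon_j(w_0+Vx/2)\,dx\ls V/2$.
\end{lemma}

\begin{proof}
Let $\phi(y,w)=\E F(\sqrt y\,S+\sqrt w\,G)$. Then $\partial_w\phi=\frac12\E\Delta F(\sqrt y\,S+\sqrt w\,G)\gr0$, and by the hypothesis
\[|\partial_y\phi-V\partial_w\phi|\ls\sum_jt_j^2\epsilon_j(w)\,\partial_w\phi.\]
Set $\cE(x)=\sum_jt_j^2\int_0^x\epsilon_j(w_0+Vz/2)\,dz$ and $w_\pm(x)=w_0+Vx\pm\cE(x)$. Since $w_\pm(x)\gr w_0+Vx/2$, we have $\sum_jt_j^2\epsilon_j(w_\pm(x))\ls\cE'(x)$. Therefore $\phi(1-x,w_+(x))$ is non-decreasing and $\phi(1-x,w_-(x))$ is non-increasing. Compare their values at $x=0$ and $x=1$.
\end{proof}

To estimate $\cE$ we use the elementary bounds
\begin{equation}\label{eq:integrals}
\int_0^1\frac{dx}{(w_0+Vx/2)^{1/2}}\lesssim\frac1{\sqrt{V+w_0}},\qquad
\int_0^1\frac{dx}{(w_0+Vx/2)^{3/2}}\lesssim\frac1{\sqrt{w_0}\,(V+w_0)}.
\end{equation}

\begin{proposition}\label{prop:first}
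There is $\alpha_1$ such that, if $w_0\gr\alpha_1pb^2$, then \eqref{eq:sandwich} holds with
\[\cE\ls V/2\qquad\text{and}\qquad\cE\lesssim\frac{\sqrt p\,\|\bt\|_3^3}{\sqrt{V+w_0}}.\]
\end{proposition}

\begin{proof}
By the first expression in \eqref{eq:eta}, together with \eqref{eq:weight} and Lemma~\ref{lem:kernel}, we may take $\epsilon_j(w)=c|t_j|\sqrt{p/w}$. This is at most $1/2$ if $\alpha_1$ is large. Now use \eqref{eq:integrals}.
\end{proof}

A first consequence is a Bernstein type inequality.

\begin{lemma}\label{lem:bernstein}
For every deterministic tensor $T$ one has $\big[\|T(S)\|_\op\big]_p\lesssim\|T\|_*(\sqrt{pV}+pb)$.
\end{lemma}

\begin{proof}
By homogeneity, assume that $\|T\|_*=1$ and $V+\alpha_0\alpha_1pb^2=1$. Proposition~\ref{prop:first} gives $S+G\prec_{\alpha_0p}\sqrt3\,G$. The function $f(x)=(\|T(x)\|_\op-c\sqrt p)_+$ is convex and $1$-Lipschitz. By \eqref{eq:gaussian-series}, $\E f(2G)\ls e^{-p}$ if $c$ is large. Jensen's inequality and Lemma~\ref{lem:transfer}, with $R=G'$, give
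\[\E f(S)\ls\E f(S+G+G')\ls\E f(2G)+2e^{-p}\ls3e^{-p}.\]
The claim follows from \eqref{eq:bracket}.
\end{proof}

\subsection{A second order comparison}

The next lemma improves Lemma~\ref{lem:gauss} when the Gaussian part of $Z$ is small.

\begin{lemma}\label{lem:third}
Let $w\gr2pb^2/r_0$ and $F\in\cF_p$. For every deterministic tensor $T$,
\[|\E\langle T,\nabla^3F(Z)\rangle|\lesssim\|T\|_*\Big(\sqrt{\frac p{V+w}}+\frac{pb}w\Big)\E\Delta F(Z).\]
\end{lemma}

\begin{proof}
If $V\ls w$, this follows from Lemma~\ref{lem:gauss}. Assume that $V>w$, so that $pb^2\ls V$. For a matrix $B$ write $(TB)_{ijl}=\sum_kT_{ijk}B_{kl}$. We apply \eqref{eq:stein} to the second derivatives of $F$, contract with $T$, and sum over the vectors $t_jX_j$. This gives
\[\E\langle T(S),\nabla^2F(Z)\rangle=V\,\E\langle T,\nabla^3F(Z)\rangle+\sum_jt_j^2\,\E\langle T\tau_j-T,\nabla^3F(Z)\rangle.\]
By \eqref{eq:weight} and Lemma~\ref{lem:bernstein}, the left hand side is at most $c\|T\|_*\sqrt{pV}\,\E\Delta F(Z)$ in absolute value. In \eqref{eq:split}, the vector $G'$ is independent of $\tau_j$ and of the other terms. Hence Lemmas~\ref{lem:gauss} and~\ref{lem:kernel} give
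\[|\E\langle T\tau_j-T,\nabla^3F(Z)\rangle|\lesssim\sqrt{p/w}\;\|T\|_*\;b\sqrt{p/w}\;\E\Delta F(Z).\]
Sum over $j$ and divide by $V$.
\end{proof}

\begin{proposition}\label{prop:second}
There is $\alpha_2\gr\alpha_1$ with the following property. If all third moments of the $X_j$ vanish and $w_0\gr\alpha_2pb^2$, then \eqref{eq:sandwich} holds with
\[\cE\ls V/2\qquad\text{and}\qquad\cE\lesssim\frac{p\,\|\bt\|_4^4}{V+w_0}.\]
\end{proposition}

\begin{proof}
Let $w\gr w_0$, and take $\alpha_2\gr4/r_0$. We use the second expression in \eqref{eq:eta}. Conditioning on the process $\theta$ in \eqref{eq:split} fixes $T_j$. We can then apply Lemma~\ref{lem:third} to $Z_j$ and a translate of $F$. Since $V-t_j^2+w/2\gr(V+w)/4$, we get
\[|\E\langle T_j,\nabla^3F(Z)\rangle|\lesssim\Big(\sqrt{\frac p{V+w}}+\frac{pb}w\Big)\E\big(\|T_j\|_*\Delta F(Z)\big).\]
By Lemma~\ref{lem:kernel}, $[\|T_j\|_*]_p\lesssim|t_j|\sqrt{p/w}$ and $[\|D_j\|_\op]_p\lesssim|t_j|^3\sqrt p\,w^{-3/2}$. Thus \eqref{eq:weight} gives $|\eta_j|\ls\epsilon_j(w)\E\Delta F(Z)$, where
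\[\epsilon_j(w)=c\,p\,t_j^2\Big(\frac1{\sqrt{w(V+w)}}+\frac{b\sqrt p}{w^{3/2}}\Big).\]
This expression does not increase when $\bt$ is replaced by $\sqrt y\,\bt$ with $y\ls1$, because $y/\sqrt{yV+w}\ls1/\sqrt{V+w}$. It is at most $1/2$ if $\alpha_2$ is large. Lemma~\ref{lem:path} therefore applies, and the bound for $\cE$ follows from \eqref{eq:integrals} and $b\sqrt p\ls\sqrt{w_0}$.
\end{proof}

\subsection{Removing the Gaussian summand}

For upper bounds, Jensen's inequality allows us to add a Gaussian vector. For lower bounds we extract one from a few of the summands.

\begin{lemma}\label{lem:extract}
If $V\gr25\alpha_1pb^2$, then $\frac12\sqrt V\,G\prec_pS$.
\end{lemma}

\begin{proof}
Assume that $V=1$. Proposition~\ref{prop:first}, with $w_0=1/25$, gives $\frac7{10}G\prec_pS+\frac15G$. Hence, by convexity, every $F\in\cF_p$ satisfies
\[\E F\big(\tfrac7{10}G\big)\ls\E F\big(S+\tfrac15G\big)\ls\tfrac57\,\E F\big(\tfrac75S\big)+\tfrac27\,\E F\big(\tfrac7{10}G\big).\]
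So $\frac7{10}G\prec_p\frac75S$, which is the claim.
\end{proof}

\begin{theorem}\label{th:convex}
Let $\|\bt\|_2=1$, $p\gr\alpha_0u$ and $p\|\bt\|_\infty^2\ls c_0$. Set $\delta=p\|\bt\|_4^4$ if all third moments of the $X_j$ vanish, and $\delta=\sqrt p\,\|\bt\|_3^3$ in general. Then, for every convex $1$-Lipschitz function $f$,
\[\E f\big(\sqrt{1-c\delta}\,G\big)-c\delta e^{-p/2}\ls\E f(S)\ls\E f\big(\sqrt{1+c\delta}\,G\big)+c\delta e^{-p/2},\]
where $c_0,c>0$ are absolute constants.
\end{theorem}

\begin{proof}
We use Proposition~\ref{prop:second} in the first case and Proposition~\ref{prop:first} in the second. Note that $\delta\ls\sqrt{c_0}$, which we take to be small.

Arrange the $|t_j|$ in increasing order. Let $I_1$ be the shortest initial segment for which $V_1=\sum_{j\in I_1}t_j^2\gr1/4$; then $V_1\ls1/2$. Write $S=S_1+S_2$, where $S_1$ is the sum over $I_1$, and let $b_1=\max_{j\in I_1}|t_j|$. The remaining weights are at least $b_1$ in absolute value, and their squares add up to at least $1/2$. Hence $b_1^2\ls2\|\bt\|_4^4$ and $b_1\ls2\|\bt\|_3^3$. In both cases,
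\[pb_1^2\ls2\delta.\]

We claim that, with $w_\pm=V_1\pm c\delta$,
\begin{equation}\label{eq:half}\sqrt{w_-}\,G\prec_pS_1\prec_p\sqrt{w_+}\,G.\end{equation}
For the upper bound, use $S_1\prec_pS_1+\sqrt{w_0}\,G$ with $w_0=\alpha_2pb_1^2$, and then \eqref{eq:sandwich}. For the lower bound, choose $I_0\subseteq I_1$ so that $V_0=\sum_{j\in I_0}t_j^2$ lies between $25\alpha_2pb_1^2$ and $26\alpha_2pb_1^2$. This is possible if $c_0$ is small. By Lemma~\ref{lem:extract},
\[\sum_{j\in I_1\setminus I_0}t_jX_j+\tfrac12\sqrt{V_0}\,G\ \prec_p\ S_1.\]
The left hand side has covariance $(V_1-3V_0/4)I$, where $V_1-3V_0/4\gr1/16$ and $V_0\lesssim\delta$. Applying \eqref{eq:sandwich} to it proves \eqref{eq:half}.

Lemma~\ref{lem:transfer}, with $R=S_2$, now gives
\[\E f(S_2+\sqrt{w_-}\,G)-c\delta e^{-p/2}\ls\E f(S)\ls\E f(S_2+\sqrt{w_+}\,G)+c\delta e^{-p/2}.\]
If $c_0$ is small, then $w_\pm-1/16\gr1/16\gr\alpha_2pb^2$. So \eqref{eq:sandwich} applies to $S_2+\sqrt{w_\pm-1/16}\,G$, with $\cE\lesssim\delta$. A second application of Lemma~\ref{lem:transfer}, with $R=G'/4$, completes the proof.
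\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{th:main}]
Let $f$ be the multiple of $\|\cdot\|_K$ with Lipschitz constant $1$. Then $f(x)\gr|\langle x,e\rangle|$ for some unit vector $e$, so $\ell:=\E f(G)\gr\sqrt{2/\pi}$. The third moments vanish because $C$ is symmetric. Theorem~\ref{th:convex}, with $p=\alpha_0u$, gives $|\E f(S)-\ell|\lesssim u\|\bt\|_4^4\,\ell$. By \eqref{eq:ratio}, this is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:all}]
Let $f$ and $\ell$ be as above. If $ub^2$ is below a small absolute constant, the result follows from Theorem~\ref{th:convex}, since $\|\bt\|_3^3\ls b$. Otherwise, let $p$ be a large constant multiple of $u$ and let $w=\alpha_1pb^2$, so that $w+1\approx ub^2$. Proposition~\ref{prop:first} and Lemma~\ref{lem:transfer}, with $R=G'$, give
\[\sqrt{w+3/2}\;\ell-e^{-p/2}\ls\E f(S+\sqrt{w+1}\,G)\ls\sqrt{w+5/2}\;\ell+e^{-p/2}.\]
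The middle term lies between $\E f(S)$ and $\E f(S)+\sqrt{w+1}\,\ell$. Therefore
\[\frac{\ell}{5\sqrt{w+1}}-e^{-p/2}\ls\E f(S)\lesssim\sqrt{w+1}\;\ell.\]
Since $w\ls\alpha_1p$, the term $e^{-p/2}$ is at most half of the first term when $p$ is large.
\end{proof}

\section{The case $C=K$}

Both $\|\bt\|_{K^s,K}$ and $\lambda=\lambda(K)$ are linear invariants of $K$, so we may assume that $K$ is isotropic. Since $\int_K\|x\|_Kdx\ls1$, the lower bound of Theorem~\ref{th:all} with $s=1$ recovers the known estimate $\lambda\lesssim\sqrt u$. We apply the triangle inequality to the $k$ largest weights and Theorem~\ref{th:all} to the others. For every $k\gr1$ this gives
\begin{equation}\label{eq:head}
\|\bt\|_{K^s,K}\ls\sum_{j\ls k}t_j^*+\lambda\Big(\sum_{j>k}(t_j^*)^2\Big)^{1/2}+c\lambda\sqrt u\;t_{k+1}^*.
\end{equation}
Note that $t_{k+1}^*\ls\frac1k\sum_{j\ls k}t_j^*$.

For lower bounds we use the expression
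\[q_n(\bt)=\sum_{j\ls\lceil u\rceil}t_j^*+\sqrt u\Big(\sum_{j>\lceil u\rceil}(t_j^*)^2\Big)^{1/2},\]
which appears in \cite{GM}. By a theorem of Montgomery-Smith \cite{MS}, for every fixed $0<a\ls1$ a Rademacher sum with coefficients $t_j$ is at least $c(a)q_n(\bt)$ with probability at least $c(a)n^{-a}$. Together with Jensen's inequality, this shows the following. If $y_{ij}$ are independent symmetric random variables with $\E|y_{ij}|\gtrsim1$, and $N\gr\lfloor\sqrt n\rfloor$, then
\begin{equation}\label{eq:MS}\E\max_{i\ls N}\Big|\sum_jt_jy_{ij}\Big|\gtrsim q_n(\bt).\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:cube}]
Taking $k=\lceil u\rceil$ in \eqref{eq:head}, we get $\|\bt\|_{K^s,K}\lesssim q_n(\bt)\lesssim\sqrt u\,\|\bt\|_2$ for every $K$, including the cube. By \eqref{eq:MS}, $q_n(\bt)\lesssim\|\bt\|_{(B_\infty^n)^s,B_\infty^n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lambda}]
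Inequality \eqref{eq:lambda} follows from \eqref{eq:head} with $k=\lceil\lambda\sqrt u\rceil$.

For the converse, set $h=\sqrt u/\lambda\in[1,\sqrt u]$ and $N=\lfloor\sqrt n\rfloor$. For large $n$ we can write $n=\sum_{i\ls N}(d_i+1)$ with all $d_i\gr4u$. Let $K=K_1\times\cdots\times K_N$, where
\[K_i=\Big\{(y,z)\in\R\times\R^{d_i}:|y|\ls h,\ \ \frac{|y|}{d_i}+\frac{\|z\|_2}{\sqrt{d_i}}\ls1\Big\}.\]
Under the uniform distribution on $K_i$, the density of $y$ on $[-h,h]$ is proportional to $(1-|y|/d_i)^{d_i}\approx e^{-|y|}$. Given $y$, the vector $z$ is uniform on a ball of radius of order $\sqrt{d_i}$. So the covariance matrix $\Sigma$ of $K$ is diagonal, with entries of order $1$. Consequently,
\[\lambda(K)=\E\|\Sigma^{1/2}G\|_K\approx\E\|G\|_K\approx1+\sqrt{\log N}/h\approx\lambda.\]

Let $y_{ij}$ be the $y$-coordinate of the $j$-th random point in the $i$-th factor. Then
\[\|\bt\|_{K^s,K}\gr\frac1h\,\E\max_{i\ls N}\Big|\sum_jt_j^*y_{ij}\Big|.\]
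By \eqref{eq:MS}, the right hand side is at least $c\lambda\big(\sum_{j>\lceil u\rceil}(t_j^*)^2\big)^{1/2}$.

Next, $\Pb(y_{ij}\gr h/2)\gr e^{-ch}$. Let $k'=\lfloor\log N/(ch)\rfloor$, so that $k'\approx k$ for large $n$. With probability at least $1/2$, some $i$ satisfies $y_{ij}\gr h/2$ for all $j\ls k'$. Discarding the terms with $j>k'$ by Jensen's inequality, we get
\[\|\bt\|_{K^s,K}\gr\frac14\sum_{j\ls k'}t_j^*\gtrsim\sum_{j\ls k}t_j^*.\]
Finally, the remaining weights satisfy
\[\lambda\Big(\sum_{k<j\ls\lceil u\rceil}(t_j^*)^2\Big)^{1/2}\ls\lambda\sqrt u\;t_k^*\ls\sum_{j\ls k}t_j^*.\qedhere\]
\end{proof}

\section{Optimality of the main estimate}

\begin{proof}[Proof of the lower bound in Theorem~\ref{th:main}]
Let $C$ be the isotropic cube and $K=B_q^n$. Here $q=2k$ is the largest even integer not exceeding $\beta u$, and $\beta<1$ is a small absolute constant. We assume that $n$ is large, that $\|\bt\|_2=1$ and that $q\|\bt\|_\infty^2\ls1$. Write $\varepsilon=\|\bt\|_4^4$.

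The coordinates of $S$ are independent copies $\xi_i$ of $\xi=\sum_jt_jU_j$, where the $U_j$ are independent and uniform on $[-\sqrt3,\sqrt3]$. Let $g,g_i$ be independent standard normal variables, and set $\gamma=\E g^q$ and $\gamma'=\E\xi^q$.

\emph{One coordinate.} Let $(\nu_j)$ be multinomial with $k$ trials and probabilities $t_j^2$. Expanding the power gives
\[\frac{\gamma'}\gamma=\E\prod_j\rho(\nu_j),\qquad\text{where}\quad\rho(a)=\frac{\E U_1^{2a}}{\E g^{2a}}=\frac{3^a}{(2a+1)!!}.\]
The function $\rho$ is non-increasing, with $\rho(0)=\rho(1)=1$ and $\rho(2)=3/5$. The multinomial distribution is negatively associated \cite{JP}, and $\Pb(\nu_j=2)\gtrsim k^2t_j^4$. Hence $\gamma'/\gamma\ls\prod_j\E\rho(\nu_j)\ls e^{-cq^2\varepsilon}$. Since $q\varepsilon\ls1$, it follows that
\begin{equation}\label{eq:moment-gap}\gamma^{1/q}-(\gamma')^{1/q}\gtrsim q\varepsilon\,\gamma^{1/q}.\end{equation}
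In the other direction, $\gamma'/\gamma\gr\Pb(\max_j\nu_j\ls1)\gr2^{-k}$. The same expansion shows that $\E\xi^{2q}\ls\E g^{2q}\ls e^{cq}\gamma^2$. By the Paley--Zygmund inequality, each of $\xi^q$ and $g^q$ exceeds $e^{-cq}\gamma$ with probability at least $e^{-cq}$.

\emph{Replacing the coordinates.} Set $Y_i=\sum_{l<i}g_l^q+\sum_{l>i}\xi_l^q$. Then
\begin{equation}\label{eq:swap}
\E\|G\|_q-\E\|S\|_q=\sum_{i=1}^n\E\big((Y_i+g^q)^{1/q}-(Y_i+\xi^q)^{1/q}\big).
\end{equation}
Write
\[(Y+x^q)^{1/q}=Y^{1/q}+\tfrac1qY^{1/q-1}x^q+\chi_Y(x).\]
Here $\chi_Y(x)=Y^{1/q}\Phi(x^q/Y)$, where $\Phi(y)=(1+y)^{1/q}-1-y/q$.

We first treat the middle term. Let $m_i=i\gamma+(n-i)\gamma'$, so that $\E Y_i\ls m_{i-1}$. By Jensen's inequality, concavity and \eqref{eq:moment-gap}, its contribution to \eqref{eq:swap} is at least
\begin{equation}\label{eq:main-term}
\sum_i\tfrac1q\,m_{i-1}^{1/q-1}(m_i-m_{i-1})\gr m_n^{1/q}-m_0^{1/q}\gtrsim q\varepsilon\,(n\gamma)^{1/q}.
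\end{equation}

\emph{The remainder.} We have $|y^a\Phi^{(a)}(y)|\lesssim y^2$ for $y\gr0$ and $1\ls a\ls4$. Therefore $|\chi_Y^{(4)}(x)|\lesssim q^4Y^{1/q-2}x^{2q-4}$. Replace the $U_j$ by normal variables one at a time and use Taylor's formula. The first three moments agree, and all the intermediate sums are uniformly subgaussian. This gives
\[|\E\chi_Y(g)-\E\chi_Y(\xi)|\ls\varepsilon\,(cq)^qY^{1/q-2}\ls\varepsilon\,e^{c_1q}\gamma^2\,Y^{1/q-2}.\]

If $\beta$ is small, the Paley--Zygmund bound above and Chernoff's inequality show that $Y_i\gr e^{-cq}n\gamma$ outside an event of probability $e^{-\sqrt n}$. The densities of $\xi$ and $g$ are bounded by $1$, so $\Pb(Y_i\ls x^q)\ls(2x)^{n-1}$ and $\E Y_i^{2/q-4}\ls e^{cq}$. Using the Cauchy--Schwarz inequality on the exceptional event, we obtain
\[\E Y_i^{1/q-2}\ls e^{cq}(n\gamma)^{1/q-2}.\]
So the remainders contribute at most $\varepsilon e^{cq}n^{-1}(n\gamma)^{1/q}$ to \eqref{eq:swap} in absolute value. For small $\beta$ and large $n$, this is less than half of the lower bound in \eqref{eq:main-term}. Since $\E\|G\|_q\ls(n\gamma)^{1/q}$, we conclude that $1-{\cal R}_{C,K}(\bt)\gtrsim u\|\bt\|_4^4$.
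\end{proof}

\begin{remark}\label{rem:range}
Let $C$ be the isotropic cross-polytope and $K=B_\infty^n$. Then $\int_C\|x\|_\infty dx\gtrsim u$ (see \cite[Section~6]{CGS}) and $L_C\ell(K)\approx\sqrt u$. Keeping only the largest summand gives ${\cal R}_{C,K}(\bt)\gtrsim\sqrt u\,\|\bt\|_\infty$ for every unit vector $\bt$. Together with Theorem~\ref{th:all}, this shows that
\[{\cal R}_{C,K}(\bt)\approx1+\sqrt u\,\|\bt\|_\infty.\]
Now take $t_1=a/\sqrt u$, with $a$ a large constant, and let all the other weights be very small. Then ${\cal R}_{C,K}(\bt)\gr2$, although $u\|\bt\|_4^4\to0$ as $n\to\infty$. Thus Theorem~\ref{th:main} fails if $c_1$ is replaced by a large constant.
\end{remark}

\footnotesize
\begin{thebibliography}{99}

\bibitem{Bi} P.~Bizeul, \emph{Optimal $MM^*$ bounds for convex bodies}, arXiv:2607.29458.

\bibitem{BK} P.~Bizeul and B.~Klartag, \emph{Distances between non-symmetric convex bodies: optimal bounds up to polylog}, arXiv:2510.20511.

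\bibitem{BKL} P.~Bizeul, B.~Klartag and J.~Lehec, \emph{Presenting a proof of the Kannan--Lov\'asz--Simonovits conjecture}, arXiv:2610.05474.

\bibitem{BMMP} J.~Bourgain, M.~Meyer, V.~D.~Milman and A.~Pajor, \emph{On a geometric inequality}, Lecture Notes in Math. 1317 (1988), 271--282.

\bibitem{Br} S.~Brazitikos, \emph{A quantitative reverse Harg\'e inequality and applications in convex geometry}, arXiv:2612.43060.

\bibitem{BGVV} S.~Brazitikos, A.~Giannopoulos, P.~Valettas and B.-H.~Vritsiou, \emph{Geometry of isotropic convex bodies}, Amer. Math. Soc., 2014.

\bibitem{CGS} G.~Chasapis, A.~Giannopoulos and N.~Skarmogiannis, \emph{Norms of weighted sums of log-concave random vectors}, arXiv:1906.03719.

\bibitem{CK} Y.~Chen and B.~Klartag, \emph{Digesting the proof of the sharp thin-shell inequality}, arXiv:2607.23307.

\bibitem{El} R.~Eldan, \emph{Thin shell implies spectral gap up to polylog via a stochastic localization scheme}, Geom. Funct. Anal. 23 (2013), 532--569.

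\bibitem{EL} R.~Eldan and J.~Lehec, \emph{Bounding the norm of a log-concave vector via thin-shell estimates}, Lecture Notes in Math. 2116 (2014), 107--122.

\bibitem{EMZ} R.~Eldan, D.~Mikulincer and A.~Zhai, \emph{The CLT in high dimensions: quantitative bounds via martingale embedding}, arXiv:1806.09087.

\bibitem{FK} X.~Fang and Y.~Koike, \emph{Sharp high-dimensional central limit theorems for log-concave distributions}, arXiv:2207.14536.

\bibitem{GM} E.~D.~Gluskin and V.~D.~Milman, \emph{Geometric probability and random cotype $2$}, Lecture Notes in Math. 1850 (2004), 123--138.

\bibitem{JP} K.~Joag-Dev and F.~Proschan, \emph{Negative association of random variables, with applications}, Ann. Statist. 11 (1983), 286--295.

\bibitem{KL} B.~Klartag and J.~Lehec, \emph{Bourgain's slicing problem and KLS isoperimetry up to polylog}, arXiv:2203.15551.

\bibitem{Le} B.~Letwin, \emph{The KLS constant is $O(\log^{1/4}n)$}, arXiv:2607.24164.

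\bibitem{LV} L.~Lov\'asz and S.~Vempala, \emph{The geometry of logconcave functions and sampling algorithms}, Random Structures Algorithms 30 (2007), 307--358.

\bibitem{MS} S.~J.~Montgomery-Smith, \emph{The distribution of Rademacher sums}, Proc. Amer. Math. Soc. 109 (1990), 517--522.

\bibitem{NP} I.~Nourdin and G.~Peccati, \emph{Normal approximations with Malliavin calculus}, Cambridge Univ. Press, 2012.

\bibitem{Nu} D.~Nualart, \emph{The Malliavin calculus and related topics}, 2nd ed., Springer, 2006.

\bibitem{Sk} N.~Skarmogiannis, \emph{On a multi-integral norm defined by weighted sums of log-concave random vectors}, arXiv:2208.06365.

\end{thebibliography}

\bigskip
\noindent{\bf Keywords:} multi-integral norms, log-concave random vectors, Gaussian comparison, stochastic localization.

\noindent{\bf MSC:} Primary 52A23; Secondary 46B06, 60E15, 60F05.

\end{document}
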